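\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theory}{Theorem}
\renewcommand{\thetheory}{\Alph{theory}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\res}{\mathrm{restricted}}

\begin{document}
\title[Weighted compactness via the three lines theorem]{Weighted compactness of Toeplitz operators on the Fock spaces via the three lines theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent Let $w$ be a restricted $A_p$-weight on $\C^n$, $1<p<\infty$, and let $T$ be a finite sum of finite products of Toeplitz operators with bounded symbols. J.~Chen proved that the compactness of $T$ on the weighted Fock space $F^p_{\alpha,w}$ is equivalent to the vanishing of its Berezin transform at infinity. We give a short, self-contained proof. One application of Hadamard's three lines theorem bounds the whole kernel of $T$ by a Gaussian times a power of the size of the Berezin transform nearby, and compactness follows at once. The same argument covers $p=1$ and estimates the essential norm of $T$.
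\end{abstract}
\maketitle

\section{Introduction}

This paper gives an elementary proof of the Berezin transform criterion for compactness on weighted Fock spaces. We start with the setting. Fix $\alpha>0$ and $1\leq p<\infty$, and let $dv$ be Lebesgue measure on $\C^n$. For a weight $w$, that is, a nonnegative locally integrable function, $L^p_{\alpha,w}$ is the space defined by the norm
$$\|f\|:=\left(\int_{\C^n}|f(z)|^pe^{-\frac{p\alpha}{2}|z|^2}w(z)dv(z)\right)^{1/p}.$$
Its entire members form the weighted Fock space $F^p_{\alpha,w}$. Constant weights give the classical spaces $F^p_\alpha$. We put
$$d\lambda_\alpha(u):=\left(\frac{\alpha}{\pi}\right)^ne^{-\alpha|u|^2}dv(u),\qquad
\langle f,g\rangle_\alpha:=\int_{\C^n}f\overline{g}\,d\lambda_\alpha,$$
and write $K_u(z)=e^{\alpha\langle z,u\rangle}$ and $k_u=e^{-\frac{\alpha}{2}|u|^2}K_u$ for the reproducing kernels of $F^2_\alpha$ and their normalizations. The Fock projection and the Toeplitz operator with symbol $\varphi\in L^\infty$ are
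$$P_\alpha f(z):=\int_{\C^n}f(u)K_u(z)d\lambda_\alpha(u),\qquad T_\varphi f:=P_\alpha(\varphi f),$$
and the Berezin transform of an operator $T$ is $\widetilde{T}(z):=\langle Tk_z,k_z\rangle_\alpha$.

Axler and Zheng \cite{AZ} showed that the Berezin transform detects the compactness of finite sums of finite products of Toeplitz operators on the Bergman space of the disk, and Engli\v{s} \cite{En} obtained the same for $F^2_\alpha$. Bauer and Isralowitz extended this as follows; see also \cite{IMW,XZ} for localized operators and \cite{Fu,HLW} for the non-reflexive spaces.

\begin{theory}[\cite{BI}]
For $1<p<\infty$, a member $T$ of the closed algebra generated on $F^p_\alpha$ by $\{T_\varphi:\varphi\in L^\infty\}$ is compact exactly when $\widetilde{T}$ vanishes at infinity.
\end{theory}

The weights we consider are those in $A^{\res}_p$. This means that, for some $r>0$,
\begin{equation}\label{Ap}
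\sup_{Q}\|w^{1/p}\|_{L^p(Q)}\|w^{-1/p}\|_{L^{p'}(Q)}<\infty,
\end{equation}
where $1/p+1/p'=1$ and $Q$ runs over the axis-parallel cubes of side length $r$. Both factors are required to be finite, so $w>0$ almost everywhere. Isralowitz \cite{Is14} for $p>1$, and Cascante, F\`abrega and Pel\'aez \cite{CFP} for $p=1$, identified these as the weights for which $P_\alpha$ is bounded on $L^p_{\alpha,w}$. The corresponding compactness theorem is due to Chen.

\begin{theory}[{\cite[Theorem 1.1]{Ch}}]\label{chen}
Suppose that $1<p<\infty$ and $w\in A^{\res}_p$. A finite sum $T$ of finite products of Toeplitz operators with bounded symbols is compact on $F^p_{\alpha,w}$ exactly when $\widetilde{T}$ vanishes at infinity.
\end{theory}

Chen's proof develops a weighted version of the algebra of weakly localized operators of \cite{IMW} and applies a Riesz--Kolmogorov theorem for continuous frames \cite{MSWW}. It draws on earlier work for the norms of the kernels in $F^p_{\alpha,w}$, for the dual of this space, and for an equivalent norm with an averaged weight. It also needs \cite[Proposition 1.5]{Is15} to pass from $\widetilde T(z)$ to $\langle Tk_z,k_u\rangle_\alpha$ with $u$ near $z$. Our aim is to prove Theorem \ref{chen} without any of these.

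Since $T_1=P_\alpha$ acts as the identity (see Lemma \ref{kernel}), we may assume that all the products have the same length $m\geq1$. Thus we write
\begin{equation}\label{T}
T=\sum_{j=1}^NT_{\varphi_{j,1}}\cdots T_{\varphi_{j,m}},\qquad
M:=\sum_{j=1}^N\|\varphi_{j,1}\|_{L^\infty}\cdots\|\varphi_{j,m}\|_{L^\infty}.
\end{equation}
Let $\|T\|_e$ be the distance from $T$ to the compact operators on $F^p_{\alpha,w}$. Our result is the following.

\begin{theorem}\label{main}
Let $\alpha>0$, $1\leq p<\infty$, $w\in A^{\res}_p$, and let $T$ be as in \eqref{T}. Then $T$ is compact on $F^p_{\alpha,w}$ if and only if $L:=\limsup_{|z|\to\infty}|\widetilde{T}(z)|=0$. More precisely, for each $0<\theta<\frac{1}{m+1}$,
\begin{equation}\label{ess}
L\lesssim\|T\|_e\lesssim M^{1-\theta}L^\theta.
\end{equation}
\end{theorem}

The proof rests on one inequality, which involves neither $p$ nor $w$: for suitable $\epsilon,\delta>0$ and all $z,u\in\C^n$,
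$$|\langle Tk_u,k_z\rangle_\alpha|\lesssim M^{1-\theta}
\Big(\sup_{\xi\in\C^n}|\widetilde{T}(\xi)|e^{-\epsilon|\xi-z|^2}\Big)^\theta e^{-\delta|z-u|^2}.$$
It comes from the three lines theorem, applied on a strip that passes through the pair $(z,u)$ and has one edge on the diagonal of $\C^n\times\C^n$. The inequality dominates $T$ by a Gaussian convolution followed by a multiplier, and this multiplier vanishes at infinity when $\widetilde T$ does. The only thing left to know about the weight is that Gaussian convolutions are bounded. For the converse we observe that $\widetilde T(z)$ is an eigenvalue of a rank one operator whose norm tends to zero when $T$ is compact, so no duality is needed.

Several ingredients are known, and we reprove them for completeness. The closest earlier argument is that of Wang, Cao and Zhu \cite{WCZ} for the unweighted space $F^2_\alpha$ over $\C$. It already contains the Gaussian decay of $\langle Tk_u,k_z\rangle_\alpha$, the integral representation of $T$, and a truncation to large disks. There the Berezin transform enters qualitatively, through power series and Vitali's convergence theorem. Our treatment of the weight follows the decomposition into cubes in \cite{Is14} and \cite[Section 4]{Ch}, and the extension of $\widetilde T$ to a function of two variables goes back to Berezin \cite{Be}. What we add is the inequality displayed above, which we have not seen elsewhere, and the resulting short route to Theorem \ref{chen}. We do not treat norm limits of the operators \eqref{T}.

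The next example, built from the familiar realization of Weyl operators as Toeplitz operators, shows that \eqref{ess} fails for $\theta>\frac{1}{m+1}$.

\begin{example}
Take $p=2$, $w\equiv1$, $b\in\C^n$ and $\varphi(u)=e^{\alpha\langle u,b\rangle-\alpha\langle b,u\rangle}$. Then $|\varphi|=1$ and $T_\varphi f(z)=e^{\alpha\langle z-b,b\rangle}f(z-b)$, so $T_\varphi$ is $e^{-\frac{\alpha}{2}|b|^2}$ times a unitary operator. For $T=T_\varphi^m$ one finds
$$M=1,\qquad \|T\|_e=e^{-\frac{m\alpha}{2}|b|^2},\qquad |\widetilde{T}|\equiv e^{-\frac{m(m+1)\alpha}{2}|b|^2}.$$
Hence $\|T\|_e=L^{1/(m+1)}$, and $L\to0$ as $|b|\to\infty$.
\end{example}

Section \ref{pre} contains two lemmas on Gaussian bounds. The key inequality and Theorem \ref{main} are proved in Section \ref{wcpt}.

{\it Notation.} From now on $\alpha,p,w$ and $T$ are as in Theorem \ref{main}. The constants implied by $\lesssim$ depend only on $n,\alpha,p,w,m,\theta$, and on $c$ in Lemma \ref{conv}. For $c>0$ and a function $f$ on $\C^n$ we set
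$$G_c(z):=e^{-c|z|^2},\qquad f^\flat:=|f|G_{\alpha/2}.$$
Thus $\|f\|=\|f^\flat\|_{L^p(w)}$, where $L^p(w)=L^p(\C^n,w\,dv)$. Recall that the convolution of $j$ copies of $G_{\alpha/2}$ is a constant multiple of $G_{\alpha/(2j)}$.

\section{Preliminaries}\label{pre}

The condition \eqref{Ap} is used only through the following lemma.

\begin{lemma}\label{conv}
Let $c>0$. Every translate of $G_c$ belongs to $L^p(w)$, and
$$\|G_c*g\|_{L^p(w)}\lesssim\|g\|_{L^p(w)},\qquad 0\leq g\in L^p(w).$$
Moreover, the functions $G_c*g$ with $g\geq0$ and $\|g\|_{L^p(w)}\leq1$ are uniformly bounded on each bounded set.
\end{lemma}

\begin{proof}
Tile $\C^n=\mathbb{R}^{2n}$ by the cubes $Q_\nu=\frac r2(\nu+[0,1)^{2n})$, $\nu\in\Z^{2n}$, and put
$$a_\nu=\|w^{1/p}\|_{L^p(Q_\nu)},\qquad b_\nu=\|w^{-1/p}\|_{L^{p'}(Q_\nu)}.$$
Two tiles $Q_\nu,Q_\mu$ that touch or coincide lie in a cube of side $r$, so $a_\nu b_\mu\lesssim1$ by \eqref{Ap}. Since $a_\mu b_\mu\geq(r/2)^{2n}$ by H\"older's inequality, such tiles satisfy $a_\nu\leq Aa_\mu$ with a fixed $A\geq1$. Moving from tile to tile, we get for all $\nu,\mu$
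$$a_\nu\leq A^{|\nu-\mu|}a_\mu,\qquad\text{and hence}\qquad a_\nu b_\mu\lesssim A^{|\nu-\mu|}.$$
In particular $\int_{Q_\nu}w\,dv=a_\nu^p$ grows at most exponentially, which gives the first assertion.

Let $g_\mu=\|g\chi_{Q_\mu}\|_{L^p(w)}$, so that $\int_{Q_\mu}g\,dv\leq b_\mu g_\mu$. For $z\in Q_\nu$ and $u\in Q_\mu$ we have $|z-u|^2\geq\frac{r^2}{8}|\nu-\mu|^2-\frac{nr^2}{2}$. Therefore
$$a_\nu\sup_{Q_\nu}(G_c*g)\lesssim\sum_{\mu\in\Z^{2n}}A^{|\nu-\mu|}e^{-\frac{cr^2}{8}|\nu-\mu|^2}g_\mu.$$
The right side is the convolution of $(g_\mu)$ with a summable sequence, so Young's inequality yields
$$\sum_\nu a_\nu^p\sup_{Q_\nu}(G_c*g)^p\lesssim\sum_\mu g_\mu^p=\|g\|^p_{L^p(w)}.$$
As every $a_\nu$ is positive, this proves both remaining assertions.
\end{proof}

Next we represent $T$ by a kernel with Gaussian decay.

\begin{lemma}\label{kernel}
The operator $P_\alpha$ is a bounded projection of $L^p_{\alpha,w}$ onto $F^p_{\alpha,w}$, each $k_u$ lies in $F^p_{\alpha,w}$, and $T$ is bounded on $F^p_{\alpha,w}$. For $f\in F^p_{\alpha,w}$ and $z,u\in\C^n$,
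\begin{align}
f^\flat(z)&\lesssim(G_{\alpha/2}*f^\flat)(z),\label{mean}\\
|\langle Tk_u,k_z\rangle_\alpha|&\lesssim MG_{\alpha/(2m+2)}(z-u),\label{gauss}\\
(Tf)^\flat(z)&\lesssim\int_{\C^n}|\langle Tk_u,k_z\rangle_\alpha|f^\flat(u)dv(u).\label{rep}
\end{align}
\end{lemma}

\begin{proof}
We have $k_u^\flat(z)=G_{\alpha/2}(z-u)$. Hence $k_u\in F^p_{\alpha,w}$ by Lemma \ref{conv}, and
\begin{equation}\label{dom}
(T_\varphi f)^\flat\leq\left(\frac{\alpha}{\pi}\right)^n\|\varphi\|_{L^\infty}\,G_{\alpha/2}*f^\flat,\qquad f\in L^p_{\alpha,w}.
\end{equation}
For $z$ in a bounded set, $|f(u)K_u(z)|e^{-\alpha|u|^2}$ is at most a constant times $f^\flat(u)G_{\alpha/4}(u)$, which is integrable by Lemma \ref{conv}. So $T_\varphi f$ is entire, and by \eqref{dom} and Lemma \ref{conv} the operators $T_\varphi$, including $P_\alpha=T_1$, map $L^p_{\alpha,w}$ boundedly into $F^p_{\alpha,w}$. If $f\in F^p_{\alpha,w}$, the substitution $u=z+\xi$ and the mean value property on spheres give
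$$P_\alpha f(z)=\int_{\C^n}f(z+\xi)e^{-\alpha\langle\xi,z\rangle}d\lambda_\alpha(\xi)=f(z).$$
Thus $P_\alpha$ is a projection onto $F^p_{\alpha,w}$, which is therefore complete, and \eqref{mean} follows from \eqref{dom}. Applied to $Tk_u$, the same identity reads
\begin{equation}\label{eval}
\langle Tk_u,k_z\rangle_\alpha=e^{-\frac{\alpha}{2}|z|^2}Tk_u(z).
\end{equation}
Now $m$ applications of \eqref{dom}, starting from $k_u^\flat=G_{\alpha/2}(\cdot-u)$, give \eqref{gauss}.

Finally, $Tf(z)=TP_\alpha f(z)$ is a finite sum of $(m+1)$-fold integrals. They converge absolutely, because $(G_{\alpha/(2m+2)}*f^\flat)(z)<\infty$. By Fubini's theorem,
$$Tf(z)=\int_{\C^n}f(u)\,TK_u(z)\,d\lambda_\alpha(u),$$
and \eqref{rep} follows from this and \eqref{eval}.
\end{proof}

\section{Weighted compactness}\label{wcpt}

We use the three lines theorem \cite[Theorem 12.8]{Ru} in the following form. Let $s>1$, and let $\psi$ be an entire function that is bounded on the strip $0\leq\operatorname{Re}\zeta\leq s$. Then
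$$|\psi(1)|\leq\Big(\sup_{t\in\mathbb{R}}|\psi(it)|\Big)^{1-1/s}\Big(\sup_{t\in\mathbb{R}}|\psi(s+it)|\Big)^{1/s}.$$
It gives the inequality announced in the introduction.

\begin{proposition}\label{key}
Let $0<\theta<\frac1{m+1}$. There exist $\epsilon,\delta>0$, depending only on $\alpha$, $m$ and $\theta$, such that
$$|\langle Tk_u,k_z\rangle_\alpha|\lesssim M^{1-\theta}B(z)^\theta G_\delta(z-u),\qquad z,u\in\C^n,$$
where $B(z):=\sup_{\xi\in\C^n}|\widetilde{T}(\xi)|G_\epsilon(\xi-z)$.
\end{proposition}

\begin{proof}
Let $\Phi(z,u)=e^{-\alpha\langle z,u\rangle}\langle TK_u,K_z\rangle_\alpha$. The function $\Phi(z,\bar u)$ is entire on $\C^{2n}$, since $T$ is bounded on $F^2_\alpha$ and $u\mapsto K_{\bar u}$ is an entire $F^2_\alpha$-valued map. Moreover $\Phi(z,z)=\widetilde{T}(z)$, and by \eqref{gauss},
\begin{equation}\label{Phi}
|\Phi(z,u)|=|\langle Tk_u,k_z\rangle_\alpha|e^{\frac{\alpha}{2}|z-u|^2}\lesssim Me^{\beta|z-u|^2},\qquad\beta:=\frac{m}{m+1}\cdot\frac{\alpha}{2}.
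\end{equation}
Put $s=1/(1-\theta)$. Then $\beta s<\alpha/2$, so we can choose $\epsilon>0$ with
$$\delta:=\frac\alpha2-(\beta+\epsilon)s>0.$$

Fix $z,u$, write $a=\frac{z+u}{2}$ and $h=\frac{z-u}{2}$, and consider the entire function
$$\psi(\zeta)=\Phi(a+\zeta h,\,a-\bar\zeta h)\,e^{\epsilon(\zeta^2-1)|h|^2},\qquad\zeta\in\C.$$
Clearly $\psi(1)=\Phi(z,u)$. At $\zeta=it$ both arguments of $\Phi$ equal $\xi=a+ith$, and $|\xi-z|^2=(1+t^2)|h|^2$. Hence
$$|\psi(it)|=|\widetilde{T}(\xi)|G_\epsilon(\xi-z)\leq B(z).$$
At $\zeta=x+it$ the two arguments differ by $x(z-u)$, so \eqref{Phi} gives
$$|\psi(x+it)|\lesssim Me^{(\beta+\epsilon)x^2|z-u|^2}.$$
In particular $\psi$ is bounded on the strip $0\leq x\leq s$. By the three lines theorem,
$$|\Phi(z,u)|\lesssim B(z)^\theta M^{1-\theta}e^{(\beta+\epsilon)s|z-u|^2}.$$
Multiplying by $e^{-\frac\alpha2|z-u|^2}$ completes the proof.
\end{proof}

The main theorem now follows quickly.

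\begin{proof}[Proof of Theorem \ref{main}]
The compact operators on the Banach space $F^p_{\alpha,w}$ form a closed set, so it is enough to prove \eqref{ess}.

{\it The upper bound.} By \eqref{rep} and Proposition \ref{key},
\begin{equation}\label{point}
(Tf)^\flat\lesssim M^{1-\theta}B^\theta\cdot(G_\delta*f^\flat),\qquad f\in F^p_{\alpha,w}.
\end{equation}
The function $\widetilde T$ is bounded by \eqref{gauss}. Hence $B$ is bounded, and separating the cases $|\xi|\geq|z|/2$ and $|\xi|<|z|/2$ in its definition shows that $\limsup_{|z|\to\infty}B(z)\leq L$.

Let $\chi_R$ denote multiplication by the characteristic function of $\{|z|\leq R\}$. By \eqref{point} and Lemma \ref{conv}, the entire functions $Tf$ with $\|f\|\leq1$ are locally uniformly bounded. Since $w$ is locally integrable, Montel's theorem shows that $\chi_RT:F^p_{\alpha,w}\to L^p_{\alpha,w}$ is compact. So $P_\alpha\chi_RT$ is compact on $F^p_{\alpha,w}$. Using $T=P_\alpha T$, and then \eqref{point} and Lemma \ref{conv} again, we obtain
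$$\|T\|_e\leq\|P_\alpha(1-\chi_R)T\|\lesssim M^{1-\theta}\sup_{|z|>R}B(z)^\theta.$$
Letting $R\to\infty$ gives $\|T\|_e\lesssim M^{1-\theta}L^\theta$.

{\it The lower bound.} Consider on $F^p_{\alpha,w}$ the rank one operators $E_zf=e^{-\frac\alpha2|z|^2}f(z)k_z$. By \eqref{mean} and the inequality $|\xi-u|^2\leq2|\xi-z|^2+2|z-u|^2$,
\begin{align*}
(E_zf)^\flat(\xi)&\lesssim\int_{\C^n}G_{\alpha/2}(\xi-z)G_{\alpha/2}(z-u)f^\flat(u)dv(u)\\
&\leq G_{\alpha/4}(\xi-z)\,(G_{\alpha/8}*f^\flat)(\xi).
\end{align*}
Lemma \ref{conv} gives $\|E_z\|\lesssim1$, and dominated convergence gives $\|E_zf\|\to0$ as $|z|\to\infty$ for each $f$. Consequently $\|E_zS\|\to0$ for every compact operator $S$ on $F^p_{\alpha,w}$. By \eqref{eval} we have $E_zTk_z=\widetilde{T}(z)k_z$, and so
$$|\widetilde{T}(z)|\leq\|E_zT\|\lesssim\|T-S\|+\|E_zS\|.$$
Letting $|z|\to\infty$ and taking the infimum over $S$, we conclude that $L\lesssim\|T\|_e$.
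\end{proof}

\begin{thebibliography}{99}

\bibitem{AZ} S. Axler and D. Zheng,
Compact operators via the Berezin transform,
Indiana Univ. Math. J. 47 (1998), 387--400.

\bibitem{BI} W. Bauer and J. Isralowitz,
Compactness characterization of operators in the Toeplitz algebra of the Fock space $F^p_\alpha$,
J. Funct. Anal. 263 (2012), 1323--1355.

\bibitem{Be} F. A. Berezin,
Wick and anti-Wick operator symbols,
Math. USSR-Sb. 15 (1971), 577--606.

\bibitem{CFP} C. Cascante, J. F\`abrega and J. \'A. Pel\'aez,
Littlewood--Paley formulas and Carleson measures for weighted Fock spaces induced by $A_\infty$-type weights,
Potential Anal. 50 (2019), 221--244.

\bibitem{Ch} J. Chen,
Weighted theory of Toeplitz operators on the Fock spaces,
arXiv:2501.13571, 2025.

\bibitem{En} M. Engli\v{s},
Compact Toeplitz operators via the Berezin transform on bounded symmetric domains,
Integral Equations Operator Theory 33 (1999), 426--455.

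\bibitem{Fu} R. Fulsche,
Toeplitz operators on non-reflexive Fock spaces,
Rev. Mat. Iberoam. 40 (2024), 1115--1148.

\bibitem{HLW} Z. Hu, X. Lv and B. D. Wick,
Localization and compactness of operators on Fock spaces,
J. Math. Anal. Appl. 461 (2018), 1711--1732.

\bibitem{Is14} J. Isralowitz,
Invertible Toeplitz products, weighted norm inequalities, and $A_p$ weights,
J. Operator Theory 71 (2014), 381--410.

\bibitem{Is15} J. Isralowitz,
Compactness and essential norm properties of operators on generalized Fock spaces,
J. Operator Theory 73 (2015), 281--314.

\bibitem{IMW} J. Isralowitz, M. Mitkovski and B. D. Wick,
Localization and compactness in Bergman and Fock spaces,
Indiana Univ. Math. J. 64 (2015), 1553--1573.

\bibitem{MSWW} M. Mitkovski, C. B. Stockdale, N. A. Wagner and B. D. Wick,
Riesz--Kolmogorov type compactness criteria in function spaces with applications,
Complex Anal. Oper. Theory 17 (2023), Paper No. 40.

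\bibitem{Ru} W. Rudin,
Real and complex analysis, 3rd ed.,
McGraw-Hill, New York, 1987.

\bibitem{WCZ} X. Wang, G. Cao and K. Zhu,
Boundedness and compactness of operators on the Fock space,
arXiv:1211.7030, 2012.

\bibitem{XZ} J. Xia and D. Zheng,
Localization and Berezin transform on the Fock space,
J. Funct. Anal. 264 (2013), 97--117.

\end{thebibliography}
\end{document}
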